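\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathscr K}
\newcommand{\qch}{\widetilde{\chi}_{q,t}}
\newcommand{\ov}{\overline}
\newcommand{\bx}[1]{\boxed{\scriptstyle #1}}
\newcommand{\hb}[1]{\langle #1\rangle}

\begin{document}

\title[Type $D_n$ from type $A_{n-1}$]
{Tableaux sums for $t$--analogs of $q$--characters:
type $D_n$ from type $A_{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

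\begin{abstract}
We give a short proof of Nakajima's tableaux formulas for the
$t$--analogs of $q$--characters of standard modules of types $A_n$ and
$D_n$. The formula of type $D_n$ is deduced from the two-column case of
the formula of type $A_{n-1}$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mathbf U_q(\mathbf L\g)$ be the quantum loop algebra of a
simply-laced complex simple Lie algebra $\g$, where $q\in\C^*$ has
infinite order. Each Drinfeld polynomial $P$ determines a simple module
$L(P)$ and a standard module $M(P)$ \cite{N1}. Nakajima \cite{N2} showed
that the multiplicities $[M(P):L(Q)]$ can be computed from certain
Laurent polynomials $\qch(M(P))$, which deform the $q$--characters of
Knight and Frenkel--Reshetikhin \cite{Kn,FR}. In \cite{N3} he wrote them
as sums over tableaux,
\[
  \sum_T t^{2d(T)}m_T\quad\text{in type $A_n$},\qquad
  \sum_T t^{2d(T)+2l(T)}m_T\quad\text{in type $D_n$}.
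\]
Here $d$ is a sum over pairs of columns, while $l$ counts certain pairs
of letters inside a column.

In this paper we prove both formulas for every $P$
(Theorems~\ref{thm:A} and~\ref{thm:D}). The only result we quote is the
list of three defining properties of $\qch$ (Theorem~\ref{thm:ax}),
which is also the starting point of \cite{N3}. The main work in
\cite{N3} is to verify the second property for the sum over columns of
type $D_n$. For each vertex $i$, the columns are sorted by which of
$i$, $i+1$, $\ov{i+1}$, $\ov{i}$ they contain and by the distance
between these letters, and $l$ is followed through the resulting cases.

We replace this verification by one observation. \emph{A column of type
$D_n$ gives a pair of columns of type $A_{n-1}$, namely the complement
of its barred part and its unbarred part, and $l$ is the statistic $d$
of this pair.} When the vertex $n$ is forgotten, the sum over columns
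thus becomes a sum of $\qch$'s of standard modules of type $A_{n-1}$
(see \eqref{eq:branch}), and these have the second property already.
The symmetry of the Dynkin diagram takes care of the vertex $n$. The
same method covers the spin representations, for which \cite{N3} omits
the proof. We also dispense with the search for dominant monomials among
the tableaux, which takes two lemmas in type $A_n$ and an induction in
type $D_n$ in \cite{N3} (see Lemma~\ref{lem:rec}).

At $t=1$ the formulas go back to Kuniba--Suzuki \cite{KuS} and
Nazarov--Tarasov \cite{NT}, and the alphabets are those of
Kashiwara--Nakashima \cite{KN}. For fundamental modules of type $D_n$ at
$t=1$ there are also a braid group formula of Chari--Moura \cite{CM} and
a model of Tong--Duan--Luo \cite{TDL}. The latter glues two lattice
paths, and is the closest to our pairs of columns. Kwon \cite{Kw} used
pairs of columns of type $A$ to construct fundamental modules of other
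affine types. Negu\c{t} \cite{Ne} studies $t$--analogs in all types by
shuffle algebras, in terms of Hilbert series of filtered spaces.

Several of our tools are borrowed. Lemma~\ref{lem:rec} is a variant of
arguments of Frenkel--Mukhin \cite{FM}, who also used restriction to
subdiagrams. The two short computations in Proposition~\ref{prop:A} and
Lemma~\ref{lem:d} are Nakajima's \cite{N3}, and we carry them out in
full. The functions $h_T$ below are the paths of Mukhin--Young \cite{MY}
in other coordinates, and Corollary~\ref{cor:two} uses path switching in
the manner of Gessel--Viennot \cite{GV}.

For a statement $S$, the symbol $(S)$ denotes its truth value, $1$ or
$0$.

\section{$t$--analogs of $q$--characters}

Let $I$ be the set of vertices of the Dynkin diagram, and write
$j\sim i$ for adjacent vertices. Put
\[
  \mathscr Y_t=\Z[t^{\pm1},Y_{i,a}^{\pm1}]_{i\in I,\,a\in\C^*},\qquad
  A_{i,a}=Y_{i,aq^{-1}}Y_{i,aq}\prod_{j\sim i}Y_{j,a}^{-1}.
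\]
The $A_{i,a}$ are multiplicatively independent, as one sees by looking
at a factor in which $a$ carries the largest power of $q$.

\begin{Definition}
(1) A \emph{monomial} is a product $m=\prod Y_{i,a}^{u_{i,a}(m)}$. It is
\emph{$i$--dominant} if no $u_{i,a}(m)$ with $a\in\C^*$ is negative, and
\emph{dominant} if this holds for every $i$.

(2) We write $m\le m'$ if $m=m'\prod A_{i,a}^{-v_{i,a}(m,m')}$ with
integers $v_{i,a}(m,m')\ge0$.

(3) Let $\K_i\subset\mathscr Y_t$ be the $\Z[t^{\pm1}]$--span of the
elements
\[
  E_i(m)=m\prod_a\sum_{r=0}^{u_{i,a}(m)}t^{r(u_{i,a}(m)-r)}
  \begin{bmatrix}u_{i,a}(m)\\ r\end{bmatrix}_tA_{i,aq}^{-r}
  \qquad(\text{$m$ is $i$--dominant}),
\]
where the bracket is the symmetric Gaussian binomial coefficient.

(4) For $m^1\le m^1_+$ and $m^2\le m^2_+$, put
\begin{equation}\label{eq:d}
  d(m^1,m^1_+;m^2,m^2_+)
  =\sum_{i,a}v_{i,aq}(m^1,m^1_+)\,u_{i,a}(m^2)
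  +\sum_{i,a}u_{i,aq}(m^1_+)\,v_{i,a}(m^2,m^2_+).
\end{equation}
\end{Definition}

A Drinfeld polynomial $P=(P_i)_{i\in I}$, with
$P_i(u)=\prod_a(1-au)^{w_{i,a}}$, is encoded by the dominant monomial
$m_P=\prod Y_{i,a}^{w_{i,a}}$. If $m_P=Y_{N,a}$, then $M(P)$ is the
fundamental module $L(\Lambda_N)_a$. If $m_P=1$, it is the trivial
module, whose $\qch$ is $1$. The following properties are Axioms~1--3 of
\cite{N2}, under the substitution $W_{i,a}\mapsto Y_{i,a}$,
$V_{i,a}\mapsto A_{i,a}^{-1}$. They are proved there for all
simply-laced types.

\begin{Theorem}[\cite{N2}]\label{thm:ax}
\textup{(1)} Every monomial of $\qch(M(P))-m_P$ is $<m_P$.

\textup{(2)} $\qch(M(P))\in\K_i$ for all $i\in I$.

\textup{(3)} Assume that $a/b\notin\{q^2,q^3,\dots\}$ whenever $Y_{i,a}$
occurs in $m_{P^1}$ and $Y_{j,b}$ occurs in $m_{P^2}$. If
$\qch(M(P^\alpha))=\sum_m c^\alpha_m(t)\,m$ for $\alpha=1,2$, then
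\[
  \qch(M(P^1P^2))=\sum_{m^1,m^2}t^{2d(m^1,m_{P^1};m^2,m_{P^2})}
  c^1_{m^1}(t)\,c^2_{m^2}(t)\,m^1m^2 .
\]
\end{Theorem}

Call a factorization $m_P=Y_{N_1,a_1}\cdots Y_{N_L,a_L}$
\emph{admissible} if $a_\alpha/a_\beta\notin\{q^2,q^3,\dots\}$ for
$\alpha<\beta$. One is obtained by sorting the $a_\alpha$ in each coset
of $q^\Z$ by increasing powers of $q$. The expression \eqref{eq:d} is
additive under products in each pair $(m^\alpha,m^\alpha_+)$. So for an
admissible factorization, (3) gives
\begin{equation}\label{eq:prod}
  \qch(M(P))=\sum_{m^1,\dots,m^L}
  t^{2\sum_{\alpha<\beta}
     d(m^\alpha,Y_{N_\alpha,a_\alpha};\,m^\beta,Y_{N_\beta,a_\beta})}
  \prod_\alpha c^\alpha_{m^\alpha}(t)\,m^\alpha,
\end{equation}
where $\qch(L(\Lambda_{N_\alpha})_{a_\alpha})=\sum_mc^\alpha_m(t)\,m$.
Fundamental modules will be handled by the following criterion.

\begin{Lemma}\label{lem:rec}
If $F\in\bigcap_i\K_i$ and every monomial of $F-Y_{N,a}$ is $<Y_{N,a}$,
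then $F=\qch(L(\Lambda_N)_a)$.
\end{Lemma}

\begin{proof}
No monomial $m<Y_{N,a}$ is dominant. Indeed, choose a coset $bq^\Z$
containing the parameter of some factor $A^{-1}$ of $m/Y_{N,a}$. Among
the factors with parameter in this coset, take $A_{i,bq^k}^{-1}$ with
$k$ smallest and $A_{j,bq^{k'}}^{-1}$ with $k'$ largest. The two
distinct variables $Y_{i,bq^{k-1}}$ and $Y_{j,bq^{k'+1}}$ have negative
exponents in $m/Y_{N,a}$, and $Y_{N,a}$ can cancel only one of them.

Thus $G=F-\qch(L(\Lambda_N)_a)$ lies in every $\K_i$ and has no dominant
monomial. Suppose that $G\ne0$, and let $m$ be a maximal monomial of
$G$. Fix $i$ and write $G=\sum c_{m'}E_i(m')$. Since $E_i(m')$ is $m'$
plus lower terms, some $m'\ge m$ has $c_{m'}\neq0$, and a maximal such
$m'$ occurs in $G$. So $m=m'$ is $i$--dominant. As $i$ is arbitrary, $m$
is dominant, a contradiction.
\end{proof}

\section{Type $A_n$}\label{sec:A}

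The vertices are $1,\dots,n$, with $i\sim i+1$. We put
$Y_{0,b}=Y_{n+1,b}=1$ and
\[
  \bx{i}_b=Y_{i-1,bq^i}^{-1}Y_{i,bq^{i-1}}\quad(1\le i\le n+1),
  \qquad\text{so that}\quad \bx{i+1}_b=\bx{i}_b\,A_{i,bq^i}^{-1}.
\]

\begin{Definition}\label{def:tab}
(1) A \emph{column} of shape $(N,a)$ is a sequence of letters
$T=(i_1,\dots,i_N)$, read downwards. For $p\in\Z$ we give row $p$ the
label $b_p=aq^{N+1-2p}$. We place $i_p$ in row $p$ and put
$m_T=\prod_p\bx{i_p}_{b_p}$. The strictly increasing columns of this
shape form the set $\B(\Lambda_N)_a$. We identify them with their sets
of entries.

(2) Let $T$ be as in (1), and let $T'$ be a second column, both strictly
increasing. If the row labels of $T'$ are not among the $b_p$, put
$d(T,T')=0$. Otherwise write $T'=(j_{s+1},\dots,j_M)$, with $j_p$ in the
row labelled $b_p$. Put $i_p=0$ and $j_p=0$ outside the respective
columns, and
\begin{equation}\label{eq:dT}
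  d(T,T')=\sum_{p=1}^N(i_{p-1}<j_p<i_p)-(N<j_{N+1}\le i_N)
  +(s>0)(N<j_{N+1}).
\end{equation}

(3) Fix an admissible factorization of $m_P$, and put
$\B(P)=\prod_\alpha\B(\Lambda_{N_\alpha})_{a_\alpha}$. For a
\emph{tableau} $T=(T_1,\dots,T_L)\in\B(P)$, put
$m_T=\prod_\alpha m_{T_\alpha}$ and
$d(T)=\sum_{\alpha<\beta}d(T_\alpha,T_\beta)$.
\end{Definition}

\begin{Remark}
Formula \eqref{eq:dT} is the statistic computed in \cite[\S4]{N3}. In
Definition~4.1(3) of the arXiv version, the entry $i_{p-1}$ is
misprinted as $T_\alpha(bq^{-2})$. It should be $T_\alpha(bq^2)$.
\end{Remark}

The monomial of the column $(1,\dots,N)$ telescopes to $Y_{N,a}$. For
$T\in\B(\Lambda_N)_a$ the definition of the boxes then gives
\begin{equation}\label{eq:uv}
  m_T=Y_{N,a}\prod_{p=1}^N\ \prod_{p\le i<i_p}A_{i,b_pq^i}^{-1},\qquad
  u_{i,b_pq^{i-1}}(m_T)=(i_p=i)-(i_{p+1}=i+1),
\end{equation}
and no other variables occur in $m_T$.

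\begin{Proposition}\label{prop:A}
For $1\le N\le n$ we have
$\qch(L(\Lambda_N)_a)=\sum_{T\in\B(\Lambda_N)_a}m_T$.
\end{Proposition}

\begin{proof}
Fix $i$. If $T$ contains both or neither of $i$ and $i+1$, then no
$Y_{i,b}$ occurs in $m_T$, and $m_T=E_i(m_T)$. The other columns are
paired by changing an entry $i_p=i$ into $i+1$, and a pair contributes
$m_T(1+A_{i,b_pq^i}^{-1})=E_i(m_T)$. So the sum lies in $\K_i$. By
\eqref{eq:uv}, Lemma~\ref{lem:rec} applies.
\end{proof}

\begin{Lemma}\label{lem:d}
For $T\in\B(\Lambda_N)_a$ and $T'\in\B(\Lambda_{N'})_{a'}$ we have
\[
  d(m_T,Y_{N,a};m_{T'},Y_{N',a'})=d(T,T').
\]
\end{Lemma}

\begin{proof}
We insert \eqref{eq:uv} into \eqref{eq:d}. Both sums vanish if the row
labels of $T'$ are not among the $b_p$. Otherwise the first sum is
\begin{multline*}
  \sum_{p=1}^N\bigl[(p\le j_p<i_p)-(p<j_{p+1}\le i_p)\bigr]\\
  =\sum_{p=1}^N\bigl[(p\le j_p<i_p)-(p\le j_p\le i_{p-1})\bigr]
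   -(N<j_{N+1}\le i_N).
\end{multline*}
The last square bracket equals $(i_{p-1}<j_p<i_p)$, because
$p-1\le i_{p-1}<i_p$. Since $aq^{-1}=b_{N+1}q^N$, the second sum is
$v_{N,aq^{-1}}(m_{T'},Y_{N',a'})=(N+1-s\le N<j_{N+1})$.
\end{proof}

Inserting the proposition and the lemma into \eqref{eq:prod}, we obtain
the first formula.

\begin{Theorem}\label{thm:A}
In type $A_n$ we have, for every $P$,
\[
  \qch(M(P))=\sum_{T\in\B(P)}t^{2d(T)}m_T .
\]
\end{Theorem}

We restate a two-column case in the form needed for type $D_n$. Consider
strictly increasing columns in a common system of numbered rows. If the
top of $T$ is in row $p$, put
\[
  h_T(x)=p+\#\{y\in T\mid y<x\}\qquad(1\le x\le n+2).
\]
Thus $h_T(x+1)-h_T(x)=(x\in T)$, and an entry $x$ of $T$ lies in row
$h_T(x)$. Put
\[
  e(T,T')=\#\{x\in T'\setminus T\mid h_T(x)=h_{T'}(x)\}.
\]
In the notation of \eqref{eq:dT}, this is
$\sum_{p=1}^N(i_{p-1}<j_p<i_p)+(i_N<j_{N+1})$. Therefore
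\begin{equation}\label{eq:ed}
  e(T,T')-d(T,T')=(s\le0)(N<j_{N+1})=(s\le0)(N<M),
\end{equation}
which depends only on the shapes.

\begin{Corollary}\label{cor:two}
Let $m_P=Y_{N,a}Y_{N',a'}$. Let $C$ run over $\B(\Lambda_N)_a$ and $U$
over $\B(\Lambda_{N'})_{a'}$. If $C$ begins in a row strictly above $U$
and ends in a row strictly below $U$, then
\[
  \qch(M(P))=\sum_{C,U}t^{2e(C,U)}m_Cm_U .
\]
\end{Corollary}

\begin{proof}
By \eqref{eq:ed}, $d(C,U)=e(C,U)$ and $d(U,C)=e(U,C)-1$. At least one of
the two factorizations of $m_P$ is admissible. By Theorem~\ref{thm:A},
it is thus enough to find an involution $(C,U)\mapsto(C',U')$ which
preserves $m_Cm_U$ and satisfies $e(U',C')=e(C,U)+1$.

The function $g=h_U-h_C$ moves by steps $0,\pm1$ from $g(1)>0$ to
$g(n+2)<0$. It has $e(C,U)$ steps from $0$ to $1$, and $e(U,C)$ steps
from $0$ to $-1$. Let $x_0$ and $x_1$ be its first and last zeros. The
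entries of $C$ with values in $[x_0,x_1)$ fill the same rows as those of
$U$, and we exchange these two sets of entries. Each box stays in its
row, so $m_Cm_U$ is preserved. The effect on $g$ is to change its sign
on $[x_0,x_1]$, so we have an involution. The new steps from $0$ to $-1$
are the old steps from $0$ to $1$, together with the step leaving $x_1$.
\end{proof}

The formula also holds if $C$ has length $n+1$ or $U$ has length $0$.
Such a column has monomial $1$ and forces $e(C,U)=0$, so the formula
reduces to Proposition~\ref{prop:A} or to $1=1$.

\section{Type $D_n$}

Let $n\ge4$. The vertices $1,\dots,n-1$ form a chain, and $n\sim n-2$.
The letters are partially ordered by
\[
  1\prec\dots\prec n-1\prec\ n,\ \ov n\ \prec\ov{n-1}\prec\dots\prec\ov1,
\]
with $n$ and $\ov n$ incomparable. With $Y_{0,b}=1$ and $1\le i\le n-2$,
the boxes are
\begin{align*}
  \bx{i}_b&=Y_{i-1,bq^i}^{-1}Y_{i,bq^{i-1}},&
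  \bx{\ov i}_b&=Y_{i-1,bq^{2n-2-i}}Y_{i,bq^{2n-1-i}}^{-1},\\
  \bx{n-1}_b&=Y_{n-2,bq^{n-1}}^{-1}Y_{n-1,bq^{n-2}}Y_{n,bq^{n-2}},&
  \bx{\ov{n-1}}_b&=Y_{n-2,bq^{n-1}}Y_{n-1,bq^n}^{-1}Y_{n,bq^n}^{-1},\\
  \bx{n}_b&=Y_{n-1,bq^n}^{-1}Y_{n,bq^{n-2}},&
  \bx{\ov n}_b&=Y_{n-1,bq^{n-2}}Y_{n,bq^n}^{-1}.
\end{align*}
Each covering relation of $\prec$ multiplies the box by one factor
$A^{-1}$. For $1\le i<n$,
\begin{equation}\label{eq:arrows}
\begin{aligned}
  \bx{i+1}_b&=\bx{i}_b\,A_{i,bq^i}^{-1},&\qquad
  \bx{\ov i}_b&=\bx{\ov{i+1}}_b\,A_{i,bq^{2n-2-i}}^{-1},\\
  \bx{\ov n}_b&=\bx{n-1}_b\,A_{n,bq^{n-1}}^{-1},&
  \bx{\ov{n-1}}_b&=\bx{n}_b\,A_{n,bq^{n-1}}^{-1}.
\end{aligned}
\end{equation}

Columns and their monomials are defined by Definition~\ref{def:tab}(1),
using these boxes. For $1\le N\le n-2$, let $\B(\Lambda_N)_a$ consist of
the columns of shape $(N,a)$ with $i_p\nsucceq i_{p+1}$ for $1\le p<N$.
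For such a column, put
\[
  l(T)=\#\{x\le n-2\mid
  \text{$x$ and $\ov x$ occur in $T$, with $\ov x$ exactly $n-1-x$ rows
  below $x$}\}.
\]

We use two ring homomorphisms. The first, $\sigma$, exchanges
$Y_{n-1,b}$ and $Y_{n,b}$ for all $b$. It exchanges $\K_{n-1}$ with
$\K_n$ and $\bx{n}_b$ with $\bx{\ov n}_b$, and it fixes the other boxes.
The second, $\pi$, sets every $Y_{n,b}$ equal to $1$ and takes values in
the ring $\mathscr Y_t$ of type $A_{n-1}$. For $1\le x\le n$ it sends
$\bx{x}_b$ to the box $\bx{x}_b$ of that type, and
\begin{equation}\label{eq:pibar}
  \pi\bigl(\bx{\ov x}_b\bigr)=Y_{x-1,bq^{2n-2-x}}Y_{x,bq^{2n-1-x}}^{-1}
  \qquad(Y_{0,b}=Y_{n,b}=1).
\end{equation}
We write $\chi^A(m_P)$ for $\qch(M(P))$ in type $A_{n-1}$. Let
$\mathcal A$ be the group generated by the $A_{i,b}$ with $i<n$. By
\eqref{eq:arrows}, the coset of $\mathcal A$ containing a box depends
only on its row and on whether its letter is barred.

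\begin{Lemma}\label{lem:lift}
Suppose that the monomials of $F$ lie in one coset $\mathcal C$ of
$\mathcal A$, and that $\pi(F)=\chi^A(m_+)$ for a dominant monomial
$m_+$. Then $F\in\K_i$ for all $i<n$.
\end{Lemma}

\begin{proof}
The map $\pi$ sends the generators of $\mathcal A$ to the $A_{i,b}$ of
type $A_{n-1}$, which are independent. So it is injective on
$\mathcal C$. For $i<n$ it preserves the exponents $u_{i,b}$, and hence
commutes with $E_i$. By Theorem~\ref{thm:ax}(2), $\pi(F)$ is a
combination of elements $E_i(m)$. Each of these is supported in the
coset $m\,\pi(\mathcal A)$, so we may discard those with
$m\notin\pi(\mathcal C)$. The remaining identity lifts to $\mathcal C$.
\end{proof}

\begin{Proposition}\label{prop:D}
For $1\le N\le n-2$ we have
\[
  \qch(L(\Lambda_N)_a)=\sum_{T\in\B(\Lambda_N)_a}t^{2l(T)}m_T .
\]
\end{Proposition}

\begin{proof}
Let $F$ be the right hand side. The column $(1,\dots,N)$ contributes
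$Y_{N,a}$. Every column satisfies $i_p\succeq p$ for all $p$, so the
other columns have $m_T<Y_{N,a}$ by \eqref{eq:arrows}. Exchanging the
letters $n$ and $\ov n$ shows that $\sigma(F)=F$. By
Lemma~\ref{lem:rec}, it remains to prove that $F\in\K_i$ for $i<n$.

A column is strictly increasing, except that its letters $n$ and $\ov n$
form an alternating word. So it can be written uniquely as
\[
  T=U\,(\ov n\,n)^k\,\ov V .
\]
Here $U$ and $V$ are arbitrary subsets of $\{1,\dots,n\}$ whose sizes
$r$ and $r'$ satisfy $r+2k+r'=N$, and both $U$ and
$\ov V=\{\ov x\mid x\in V\}$ are listed in increasing order. Let
$F_{r,r'}$ be the part of $F$ with given $r$ and $r'$. Its columns have
their bars in the same rows, so its monomials lie in one coset of
$\mathcal A$. By Lemma~\ref{lem:lift}, it suffices to show that
\begin{equation}\label{eq:branch}
  \pi(F_{r,r'})
  =\chi^A\bigl(Y_{n-r',\,aq^{n+r'-N-2}}\;Y_{r,\,aq^{N-r}}\bigr).
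\end{equation}

Regard $U$ as a column of type $A_{n-1}$ in rows $1,\dots,r$. Place
$C=\{1,\dots,n\}\setminus V$ as a second such column in rows
$N+2-n,\dots,N+1-r'$. These columns have the two shapes appearing in
\eqref{eq:branch}. Since $N+2-n<1$ and $N+1-r'>r$,
Corollary~\ref{cor:two} applies to them. So we only have to check that
\[
  l(T)=e(C,U),\qquad \pi(m_T)=m_Cm_U .
\]

Let $x\in V$, and let $\nu$ be the number of smaller elements of $V$.
Then the letter $\ov x$ of $\ov V$ lies in row $N-\nu$, while
$h_C(x)=(N+2-n)+(x-1-\nu)$. Hence
\begin{equation}\label{eq:key}
  \text{$\ov x$ lies in row $h_C(x)+n-1-x$.}
\end{equation}
Thus $e(C,U)$ counts the $x\in U\cap V$ for which $\ov x$ lies $n-1-x$
rows below $x$. As $\ov V$ lies below $U$, such an $x$ is at most $n-2$.
This proves $e(C,U)=l(T)$.

Under $\pi$, the part $U$ of $T$ gives $m_U$, and each pair $\ov n\,n$
gives $1$ by \eqref{eq:pibar}. For the part $\ov V$, put
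$z_x=Y_{x-1,\,b_{h_C(x)}q^x}$, so that $z_1=z_{n+1}=1$. If $x\in C$, the
box of $x$ in $C$ is $z_{x+1}/z_x$. If $x\in V$, then $\pi$ sends the
box of $\ov x$ to $z_x/z_{x+1}$, by \eqref{eq:pibar} and \eqref{eq:key}.
Since $\prod_{x=1}^nz_{x+1}/z_x=1$, the part $\ov V$ gives
\[
  \prod_{x\in V}\frac{z_x}{z_{x+1}}=\prod_{x\in C}\frac{z_{x+1}}{z_x}=m_C .
  \qedhere
\]
\end{proof}

\begin{Example}
For $L(\Lambda_2)_1$ in type $D_4$, formula \eqref{eq:branch} divides
the $29$ columns as $6+16+6+1$:
\[
  \pi\bigl(\qch(L(\Lambda_2)_1)\bigr)
  =\chi^A(Y_{2,1})+\chi^A(Y_{3,q}Y_{1,q})+\chi^A(Y_{2,q^2})+1 .
\]
The only column with $l(T)\ne0$ is $(2,\ov2)$. It corresponds to
$C=(1,3,4)$ in rows $0,1,2$ and $U=(2)$ in row $1$. Exchanging the two
entries of row $1$ gives the pair belonging to $(3,\ov3)$. Together
these columns contribute $(1+t^2)Y_{2,q^2}Y_{2,q^4}^{-1}$.
\end{Example}

\subsection{Spin representations}

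We write $\hb{x}_b$ for the half size boxes of \cite{N3}. With
$1\le i\le n-2$, they are
\begin{align*}
  \hb{i}_b&=\bx{i}_{bq^{-1}},&
  \hb{n-1}_b&=Y_{n-2,bq^{n-2}}^{-1},&
  \hb{n}_b&=Y_{n,bq^{n-1}},\\
  \hb{\ov i}_b&=1,&
  \hb{\ov{n-1}}_b&=Y_{n-1,bq^{n+1}}^{-1}Y_{n,bq^{n+1}}^{-1},&
  \hb{\ov n}_b&=Y_{n-1,bq^{n-1}}.
\end{align*}
A \emph{spin column} is a sequence $T=(i_1\prec\dots\prec i_n)$
containing exactly one of $x$, $\ov x$ for each $x$. It is determined by
its set $U=\{i_1,\dots,i_r\}$ of unbarred letters. For $N=n-1,n$, let
$\B(\Lambda_N)_a$ consist of the spin columns with $r\equiv N\pmod2$.
These are the sets $\B_{\mathrm{sp}}^-$ and $\B_{\mathrm{sp}}^+$ of
\cite{N3}. We put $m_T=\prod_p\hb{i_p}_{aq^{n+1-2p}}$ and $l(T)=0$.

In terms of ordinary boxes,
\begin{equation}\label{eq:spin}
  m_T=Y_{n,aq^{2n-2-2r}}^{-1}\prod_{p=1}^r\bx{i_p}_{aq^{n-2p}} .
\end{equation}
To see this, we need only compare the contributions of the two entries
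$i_k,i_{k+1}$ that belong to $\{n-1,n,\ov n,\ov{n-1}\}$. Put
$c=aq^{2n-2-2k}$. On the right, row $k$ has label $cq^{2-n}$, and we
include the prefactor $Y_{n,cq^{2(k-r)}}^{-1}$. Both sides then give the
following.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
  (i_k,i_{k+1})&(n-1,n)&(n-1,\ov n)&(n,\ov{n-1})&(\ov n,\ov{n-1})\\ \hline
  r&k+1&k&k&k-1\\
  \text{contribution}&Y_{n-2,cq}^{-1}Y_{n,c}&Y_{n-2,cq}^{-1}Y_{n-1,c}
  &Y_{n-1,cq^2}^{-1}&Y_{n,cq^2}^{-1}
\end{array}
\]

\begin{Proposition}\label{prop:spin}
For $N=n-1,n$ we have
$\qch(L(\Lambda_N)_a)=\sum_{T\in\B(\Lambda_N)_a}m_T$.
\end{Proposition}

\begin{proof}
By \eqref{eq:spin}, the monomials with a given $r$ lie in one coset of
$\mathcal A$. By Proposition~\ref{prop:A}, $\pi$ sends their sum to
$\chi^A(Y_{r,aq^{n-1-r}})$, which is $1$ for $r=0,n$. So both sums lie
in $\K_i$ for $i<n$, by Lemma~\ref{lem:lift}. Exchanging the letters $n$
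and $\ov n$ shows that $\sigma$ interchanges the two sums, so they also
lie in $\K_n$.

Lowering an element $i+1$ of $U$ to $i\notin U$ multiplies $m_T$ by some
$A_{i,b}$, by \eqref{eq:spin} and \eqref{eq:arrows}. Replacing
$(\ov n,\ov{n-1})$ by $(n-1,n)$ multiplies $m_T$ by $A_{n,cq}$, by the
table. Both moves preserve the parity of $r$, and one of them is
possible unless $U=\{1,\dots,N\}$, in which case $m_T=Y_{N,a}$. So all
other columns have $m_T<Y_{N,a}$, and Lemma~\ref{lem:rec} applies.
\end{proof}

Now let $P$ be arbitrary. Define $\B(P)$, $m_T$ and $d(T)$ by
Definition~\ref{def:tab}(3), where, as in \cite{N3},
\[
  d(T_\alpha,T_\beta)
  =d(m_{T_\alpha},Y_{N_\alpha,a_\alpha};m_{T_\beta},Y_{N_\beta,a_\beta}),
\]
and put $l(T)=\sum_\alpha l(T_\alpha)$. The exponents needed in
\eqref{eq:d} can be read off from the columns. The $u_{i,b}$ are given
by the boxes. For $N\le n-2$, the $v_{i,b}$ count the factors in
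\eqref{eq:arrows} on the way from $p$ to $i_p$ in each row $p$. For a
spin column, recording the moves in the last proof gives
\[
  m_T=Y_{N,a}\prod_{p=1}^{n-1}\
  \prod_{\substack{p\le i\le n-1\\ i\prec i_p}}A_{i(p),\,aq^{n-2p+i}}^{-1}.
\]
Here $i(p)=i$ for $i\le n-2$, while for $i=n-1$ it is the element of
$\{n-1,n\}$ congruent to $N+n-1-p$ modulo $2$.

Inserting Propositions~\ref{prop:D} and~\ref{prop:spin} into
\eqref{eq:prod}, we obtain the second formula.

\begin{Theorem}\label{thm:D}
In type $D_n$ we have, for every $P$,
\[
  \qch(M(P))=\sum_{T\in\B(P)}t^{2d(T)+2l(T)}m_T .
\]
\end{Theorem}

\end{document}
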